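\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prj}{\mathcal{P}}
\newcommand{\T}{^\intercal}
\newcommand{\one}{\mathbf{1}}

\title{Randomized Block Adaptive Linear System Solvers:\\
A Counterexample and a Short Proof of the Corrected Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

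\begin{document}
\maketitle

\begin{abstract}
Patel, Jahangoshahi and Maldonado state that a randomized block adaptive linear
solver converges exponentially if it is Markovian and exploratory, and either
uses finitely many projections or is uniformly nontrivial. Is there a simple
proof? At the stated strength there is no proof: a $3\times3$ example satisfies
all of these hypotheses and converges to a non-solution. We correct the theorem
by asking that exploration occur with a positive margin. A short argument, with
no Meany inequality and no distinction between finite and infinite sets of
projections, then gives the full original conclusion. The margin is necessary
for any such guarantee that is uniform in the starting point. It follows from
the original hypotheses when the selection ignores the iterates, so for those
solvers we prove the theorem exactly as stated. It also holds for the
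twenty-six solvers of the original paper, one of which needs a spanning
condition.
\end{abstract}

\section{Introduction}
Kaczmarz methods, coordinate descent and their block and sketched variants all
remove, at each iteration, the component of an error vector in a selected
subspace. Exponential convergence is well understood when the subspaces are
sampled independently \cite{SV,GR} or by specific adaptive rules \cite{GMMN}.
Since a practitioner may want a rule that nobody has analyzed, a general
criterion is valuable.

Patel, Jahangoshahi and Maldonado \cite{PJM} proposed such a criterion for
randomized block adaptive solvers (RBASs).\footnote{All references to
\cite{PJM} are to its arXiv text.} Its central requirement is that the solver
be \emph{exploratory}: from any non-solution, it moves within $N$ iterations
with probability at least $\pi$. Their argument extends Meany's determinant
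inequality \cite{Meany,PJMimplicit} to blocks, waits until the error lies in
the span of the selected subspaces, and then controls the determinants
separately for finite and infinite sets of projections.

Unfortunately, the resulting theorem is false, so we cannot prove it at full
strength. A solver may move at every iteration while its steps become
negligible relative to its error. In this work, we show that this is the only
obstruction, and that the proof becomes short once it is excluded. We say that
a solver has a \emph{margin} if, within a bounded time and with probability
bounded below, it selects a subspace containing a fixed fraction of the error.
Our results, for both row-action and column-action solvers, are as follows.
\begin{enumerate}
\item The main theorem of \cite{PJM} fails in both its finite and its infinite
form (Proposition~\ref{prop-false}).
\item With a margin, the conclusions of both forms hold, with the original
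bound on the stopping times. Neither finiteness nor uniform nontriviality is
needed (Theorem~\ref{thm-main}).
\item A margin is necessary for a guarantee that is uniform in the starting
point (Theorem~\ref{thm-necessary}).
\item If the selection ignores the iterates, both forms hold with no added
hypothesis (Theorem~\ref{thm-oblivious}).
\end{enumerate}

The tools are old. The common formulation and the waiting-time argument come
from \cite{PJM}. The inequality that replaces Meany's is the standard
telescoping estimate for cyclic projections; see \cite{BB,BGM}. The margin is a
relative of the inclination of a family of subspaces, which characterizes fast
cyclic convergence \cite{BGM}, of weak greedy selection \cite{Tem,BK}, and of
the excitation conditions of adaptive filtering \cite{Guo}. Our contribution is
the counterexample, the identification of the margin as the exact repair, and
the recovery of the statements of \cite{PJM} from it. We know of no earlier
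correction. No result of these papers is used in our proofs.

Section~\ref{sec-ce} gives the counterexample. Section~\ref{sec-rbas} defines
the solvers and states the results, and Section~\ref{sec-theory} proves them.
Section~\ref{sec-examples} treats the examples of \cite{PJM}, and
Section~\ref{sec-conclusion} concludes.

\section{Counter Example}\label{sec-ce}
Consider the system $Ax=0$ with
\begin{equation}\label{eq-ce}
A=\begin{bmatrix}1&0&0\\1&1&0\\0&0&1\end{bmatrix},
\end{equation}
whose only solution is $0$. Let the solver project onto the \emph{first
violated equation} (or onto the first equation, if none is violated). From
$x_0=(0,1,1)\T$ it alternates between the second and first equations, and
induction gives
\begin{equation}\label{eq-ce-iterates}
x_{2m}=(0,\;2^{-m},\;1)\T,\qquad x_{2m+1}=(-2^{-m-1},\;2^{-m-1},\;1)\T .
\end{equation}
The solver has no memory, has only three projections, and moves from every
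non-solution. Yet it never selects the third equation, and
$x_k\to(0,0,1)\T$.

The example locates the error in \cite{PJM}. The lemma in the subsection
``Stopping Times'' asserts that, once a nonzero step produces an error in the
span of the earlier errors, the initial error lies in the span $\mathcal C$ of
the directions used so far. Here $x_0,x_1,x_2$ are a basis of $\R^3$, so the
premise holds at $x_3$. However, $\mathcal C$ is the plane of the first two
coordinates, which does not contain $x_0$. The proof of the lemma takes an
orthogonal basis of $\mathcal C+\operatorname{span}\{y\}$ consisting of the
current error $y$ and vectors of $\mathcal C$. When $y\notin\mathcal C$, such a
basis exists only if $y\perp\mathcal C$.

The fixed cyclic order $2,1,2,3$ makes the same first three steps, so the lemma
also fails for non-adaptive solvers. The same basis argument occurs in the
precursor \cite{PJMadaptive}.

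\section{Randomized Block Adaptive Solvers}\label{sec-rbas}
Let $A\in\R^{n\times d}$ be arbitrary, let $b\in\R^n$, and let $r=\rank(A)$.
Norms are Euclidean, and $\Prj_U$ is the orthogonal projection onto $U$. An
RBAS begins from a \emph{start} $(x_0,\zeta_{-1})$, where $\zeta_{-1}$ is
auxiliary information in a set $\mathfrak Z$. At iteration $k$ it selects,
possibly at random, a matrix $W_k$ and a new value $\zeta_k\in\mathfrak Z$, and
then computes $x_{k+1}$. Let $\F_k$ be the $\sigma$-algebra of the history
before this selection.

\subsection{Row-action RBASs}
Assume that $\mathcal H=\{x:Ax=b\}$ is nonempty. The update is
\begin{equation}\label{eq-row}
x_{k+1}=x_k-A\T W_k(W_k\T AA\T W_k)^\dagger W_k\T(Ax_k-b).
\end{equation}
We set $V=\row(A)$, $U_k=\col(A\T W_k)$ and $y_k=x_k-\Prj_{\mathcal H}x_0$.

\subsection{Column-action RBASs}
Here the system may be inconsistent. The update is
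\begin{equation}\label{eq-col}
x_{k+1}=x_k-W_k(W_k\T A\T AW_k)^\dagger W_k\T A\T(Ax_k-b).
\end{equation}
We set $V=\col(A)$, $U_k=\col(AW_k)$ and $y_k=Ax_k-\Prj_Vb$. Thus $y_k$ is the
residual minus the least squares residual.

\subsection{Properties and Convergence Results}
In both cases, write $\Prj_k=\Prj_{U_k}$.

\begin{definition}[Markovian, Oblivious]
An RBAS is \emph{Markovian} if the conditional law of $(W_k,\zeta_k)$ given
$\F_k$ is a fixed function of $(x_k,\zeta_{k-1})$. It is \emph{oblivious} if
this function depends only on $\zeta_{k-1}$.
\end{definition}

A longer finite memory is allowed in \cite{PJM}. It is absorbed into $\zeta_k$
there, and the form above is the one used in its proofs.

\begin{definition}[Exploratory, Margin]\label{def-expl}
Let $N\ge1$ be an integer, $\pi\in(0,1]$ and $\delta\in[0,1)$. An RBAS is
\emph{$(N,\pi,\delta)$-exploratory} if, for every start with $y_0\ne0$,
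\[
\Prb\Big[\max_{0\le j<N}\norm{\Prj_jy_0}>\delta\norm{y_0}\Big]\ge\pi .
\]
It \emph{has a margin} if it is $(N',\pi',\delta)$-exploratory for some $N'$,
$\pi'$ and $\delta>0$.
\end{definition}

The case $\delta=0$ is exactly the \emph{$N,\pi$-exploratory} property of
\cite{PJM}, and we keep that name for it.

The last property is needed only to state the original theorem. Let $\chi_j=1$
if $\Prj_jy_j\ne0$, and $\chi_j=0$ otherwise. Let $Q_j$ be an orthonormal basis
of $U_j$ if $\chi_j=1$, and let it be empty otherwise. Define
\[
D_k=\sup_{Q_0,\dots,Q_k}\ \min_G\ \det(G\T G)\in[0,1],
\]
where the columns of $G$ form a maximal linearly independent subset of
$Q_0\cup\dots\cup Q_k$.

\begin{definition}[Uniformly Nontrivial]
An RBAS is \emph{uniformly nontrivial} if the following holds over the starts
with $y_0\neq0$. Whenever events $\mathcal A_k\in\F_k$ satisfy
$\Prb[\mathcal A_k]\to1$ uniformly in the start, there is a $g>0$ such that
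$\sup_k\E[D_k\one_{\mathcal A_k}]\ge g$ for every start.
\end{definition}

We can now state the main theorem of \cite{PJM}. It appears there as two
theorems, for a finite and an infinite set, with four row-action and
column-action corollaries.

\begin{claim}[\cite{PJM}]\label{claim}
Let an RBAS be Markovian and $N,\pi$-exploratory. Suppose that (F) the $U_k$
take values in a finite set, or that (U) the RBAS is uniformly nontrivial.
Then, for each start, one of the following holds.
\begin{enumerate}
\item There is a stopping time $\tau$ with $\E[\tau]<\infty$ and $y_\tau=0$.
\item There are stopping times $\tau_j$ with $\E[\tau_j]\le j[(r-1)N/\pi+1]$
and random variables $\gamma_\ell\in(0,1)$ such that, almost surely,
$\norm{y_{\tau_j}}^2\le\gamma_0\cdots\gamma_{j-1}\norm{y_0}^2$ for all
$j\ge0$. Under (F), the $\gamma_\ell$ are bounded by a constant less than one.
Under (U), there is a $\bar\gamma\in(0,1)$ such that, for each
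$\gamma'\in(\bar\gamma,1)$, almost surely
$\gamma_0\cdots\gamma_{j-1}\le(\gamma')^j$ for all large $j$.
\end{enumerate}
\end{claim}

\begin{proposition}\label{prop-false}
Claim~\ref{claim} is false for row-action and for column-action RBASs, even
when (F) and (U) both hold.
\end{proposition}
\begin{proof}
The solver of Section~\ref{sec-ce} is Markovian and satisfies (F). If
$y_0\ne0$, it selects a violated equation, so it is $1,1$-exploratory. The
columns of any $G$ are, up to sign, distinct normalized rows of \eqref{eq-ce}.
Hence $\det(G\T G)\in\{1/2,1\}$, and (U) holds with $g=1/2$. By
\eqref{eq-ce-iterates}, $\norm{y_k}\ge1$ for all $k$, which rules out both
alternatives.

For a column-action example, use the matrix $A\T$ with $b=0$ and
$x_0=(-1,1,1)\T$, and update the first coordinate in which the gradient is
nonzero. This is the same rule for choosing $U_k$ from $y_k$, and again
$y_0=(0,1,1)\T$.
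\end{proof}

The corrected theorem replaces (F) and (U) by a margin.

\begin{theorem}\label{thm-main}
Let an RBAS be Markovian and $N,\pi$-exploratory, and suppose it has a margin.
Then, for each start, one of the following holds.
\begin{enumerate}
\item There is a stopping time $\tau$ with $\E[\tau]<\infty$ and $y_\tau=0$.
\item There are a constant $\gamma\in(0,1)$ and stopping times $\tau_j$ such
that, for all $j\ge0$,
\[
\E[\tau_j]\le j(N/\pi+1)\le j[(r-1)N/\pi+1]
\quad\text{and}\quad
\norm{y_{\tau_j}}^2\le\gamma^j\norm{y_0}^2\ \text{ almost surely}.
\]
\end{enumerate}
If the RBAS is $(N,\pi,\delta)$-exploratory with $\delta>0$, then in the second
case we may take $\gamma=1-\delta^2/N$ for every start, with
$\E[\tau_j]\le jN/\pi$.
\end{theorem}

Taking $\gamma_\ell=\bar\gamma=\gamma$ gives both conclusions of
Claim~\ref{claim}. The constants of the margin may be much worse than $N$ and
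$\pi$; they affect only $\gamma$. The next result shows that the margin is the
right hypothesis.

\begin{theorem}\label{thm-necessary}
A Markovian RBAS has a margin if and only if there are constants $L<\infty$ and
$\rho\in(0,1)$ such that every start with $y_0\ne0$ admits a stopping time
$\tau$ with
\[
\E[\tau]\le L\quad\text{and}\quad\E\norm{y_\tau}^2\le\rho\norm{y_0}^2 .
\]
\end{theorem}

The arguments of \cite{PJM} aim at exactly this property, with $\tau=\tau_1$
and with constants that do not depend on the start. Hence any additional
hypothesis that made those arguments valid would imply a margin, and the
resulting theorem would be contained in Theorem~\ref{thm-main}. Finally, no
repair is needed when the selection ignores the iterates.

\begin{theorem}\label{thm-oblivious}
Claim~\ref{claim} holds as stated for every oblivious RBAS.
\end{theorem}

\section{Convergence Theory}\label{sec-theory}
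We proceed in three steps.
\begin{enumerate}
\item In Sections~\ref{sub-common} and~\ref{sub-ineq}, we write both updates as
projections and show that selecting a subspace which contains part of the error
forces a reduction.
\item In Section~\ref{sub-stop}, we wait for such selections. This completes
the proof of Theorem~\ref{thm-main}.
\item In Section~\ref{sub-nec}, we prove that a margin is necessary. In
Sections~\ref{sub-finite} and~\ref{sub-infinite}, we derive one from (F) and
from (U) for oblivious solvers.
\end{enumerate}

\subsection{Common Formulation}\label{sub-common}
For \eqref{eq-row} we have $Ax_k-b=Ay_k$, and for \eqref{eq-col} we have
$A\T(Ax_k-b)=A\T y_k$. In both cases, substitution gives
\begin{equation}\label{eq-common}
y_{k+1}=(I-\Prj_k)y_k,\qquad y_k\in V,\qquad U_k\subset V,\qquad\dim V=r .
\end{equation}
In particular, $\norm{y_k}$ is nonincreasing. Every vector of $V$ is the
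initial error of some $x_0$. Row-action steps lie in $\row(A)$, so
$\Prj_{\mathcal H}x_k=\Prj_{\mathcal H}x_0$. Therefore, given $\F_k$, a
Markovian RBAS of either type continues as a fresh run from
$(x_k,\zeta_{k-1})$ with initial error $y_k$.

\subsection{A Telescoping Inequality}\label{sub-ineq}
\begin{lemma}\label{lem-tele}
For $0\le j<N$, we have
$\norm{\Prj_jy_0}^2\le N(\norm{y_0}^2-\norm{y_N}^2)$.
\end{lemma}
\begin{proof}
Since $\Prj_jy_{j+1}=0$,
\[
\norm{\Prj_jy_0}=\norm{\Prj_j(y_0-y_{j+1})}\le\sum_{i<N}\norm{y_i-y_{i+1}} .
\]
Apply the Cauchy--Schwarz inequality and
$\norm{y_i-y_{i+1}}^2=\norm{y_i}^2-\norm{y_{i+1}}^2$.
\end{proof}

The lemma holds along every path, however the projections were chosen. It does
not require $y_0$ to lie in the span of the selected subspaces.

\subsection{Stopping Times}\label{sub-stop}
We use the usual bound on the wait for $j$ successes. Suppose that events
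$\mathcal E_m\in\F_{(m+1)N}$ satisfy $\Prb[\mathcal E_m\mid\F_{mN}]\ge\pi$. Let
$M$ be the least integer such that $j$ of $\mathcal E_0,\dots,\mathcal E_{M-1}$
occur. Since $\{M>m\}\in\F_{mN}$,
\begin{equation}\label{eq-wait}
\pi\,\E[M]=\pi\sum_{m\ge0}\Prb[M>m]
\le\sum_{m\ge0}\Prb[\{M>m\}\cap\mathcal E_m]\le j .
\end{equation}
For $y_0\ne0$ and $\theta\in(0,1]$, define the stopping time
\[
T(\theta)=\min\{k:\norm{y_k}^2<\theta\norm{y_0}^2\},
\]
which is nonincreasing in $\theta$.

\begin{lemma}\label{lem-hit}
Let a Markovian RBAS be $(N,\pi,\delta)$-exploratory with $\delta\ge0$, and let
$\rho=1-\delta^2/N$. If $y_0\ne0$, then $\E[T(\rho^j)]\le jN/\pi$ for all
$j\ge1$.
\end{lemma}
\begin{proof}
Let $\mathcal E_m$ be the event that $y_{mN}=0$ or
$\norm{y_{(m+1)N}}^2<\rho\norm{y_{mN}}^2$. Applying Definition~\ref{def-expl}
and Lemma~\ref{lem-tele} to the run restarted at iteration $mN$ gives
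$\Prb[\mathcal E_m\mid\F_{mN}]\ge\pi$. After $j$ of these events, the squared
error is less than $\rho^j\norm{y_0}^2$. Thus $T(\rho^j)\le NM$, and
\eqref{eq-wait} applies.
\end{proof}

This lemma is already exponential convergence when $\delta>0$. It remains only
to match the constants of Claim~\ref{claim}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $y_0=0$, take $\tau=0$. Otherwise, Lemma~\ref{lem-hit} with $\delta=0$ gives
$\E[T(1)]\le N/\pi$. If $r=1$, any nonzero step removes the whole error, so we
take $\tau=T(1)$. Now let $r\ge2$, and put $\tau_0=0$ and $\tau_j=T(\gamma^j)$.
The last sentence of the theorem is Lemma~\ref{lem-hit}. In general, we choose
$\gamma$ as follows.

Let $(N',\pi',\delta)$ be the constants of the margin, and let
$\rho=1-\delta^2/N'<1$. As $\theta\uparrow1$, $T(\theta)$ decreases to $T(1)$.
Since $T(\rho)$ is integrable, dominated convergence provides a
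$\theta\in[\rho,1)$ with $\E[T(\theta)]\le N/\pi+1$. Let
$m=\lceil N'/\pi'\rceil$ and $\gamma=\theta^{1/m}$.

If $1\le j\le m$, then $\gamma^j\ge\theta$, so $\E[\tau_j]\le N/\pi+1$. If
$j>m$, then $\gamma^j\ge\rho^{\lceil j/m\rceil}$, so Lemma~\ref{lem-hit} gives
$\E[\tau_j]\le\lceil j/m\rceil m\le2j\le j(N/\pi+1)$.
\end{proof}

\subsection{Necessity of a Margin}\label{sub-nec}
A random variable $X\in[0,1]$ satisfies $\E[X]\le c+\Prb[X>c]$ for any $c>0$.
Hence an RBAS is $(K,c,c)$-exploratory, and so has a margin, whenever
\begin{equation}\label{eq-mean}
\E\Big[\max_{j<K}\norm{\Prj_jy_0}\Big]\ge2c\norm{y_0}
\quad\text{for every start.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-necessary}]
Given a margin, use $\tau=T(\rho)$ from Lemma~\ref{lem-hit}. Conversely, given
$L$ and $\rho$, fix an integer $K>L/(1-\rho)$ and let
$\beta=(\rho+L/K)^{1/2}<1$. By monotonicity,
$\norm{y_K}^2\le\norm{y_\tau}^2+\norm{y_0}^2\one_{\{\tau>K\}}$. The
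inequalities of Markov and Jensen then give $\E\norm{y_K}\le\beta\norm{y_0}$.
On the other hand, the identity
$y_0-y_{j+1}=(I-\Prj_j)(y_0-y_j)+\Prj_jy_0$ gives
\[
\norm{y_0}-\norm{y_K}\le\norm{y_0-y_K}\le\sum_{j<K}\norm{\Prj_jy_0}.
\]
Taking expectations yields \eqref{eq-mean} with $2c=(1-\beta)/K$.
\end{proof}

\subsection{Convergence for a Finite Set}\label{sub-finite}
By Theorem~\ref{thm-main}, Theorem~\ref{thm-oblivious} will follow once we find
a margin under (F) and under (U). For an oblivious RBAS, the law of
$(\Prj_j)_{j\ge0}$ depends only on $\zeta_{-1}$. The $N,\pi$-exploratory
property may therefore be tested on any vector, and not only on the current
error:
\begin{equation}\label{eq-any}
\Prb[\Prj_jz\ne0\text{ for some }j<N]\ge\pi
\quad\text{for every start and every }z\in V\setminus\{0\}.
\end{equation}
This is what fails in Section~\ref{sec-ce}, with $z=(0,0,1)\T$.

\begin{proposition}\label{prop-finite}
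An oblivious, $N,\pi$-exploratory RBAS satisfying (F) is
$(N,\pi,\delta)$-exploratory for some $\delta>0$.
\end{proposition}
\begin{proof}
Let $\mathcal U$ be the finite set.\footnote{If (F) is assumed only for the
given start, first restrict $\mathfrak Z$ to the values from which all
selections lie in $\mathcal U$ almost surely. By the Markov property, the run
almost surely stays among these values.} If a subfamily
$\mathcal S\subset\mathcal U$ spans $V$, then
$v\mapsto\max_{U\in\mathcal S}\norm{\Prj_Uv}$ is a norm on $V$. There are
finitely many subfamilies, so for some $\delta\in(0,1)$ all of these norms
exceed $\delta$ on the unit sphere of $V$.

Given $y_0\ne0$, the subfamily
$\mathcal S=\{U\in\mathcal U:\norm{\Prj_Uy_0}\le\delta\norm{y_0}\}$ therefore
does not span $V$. Choose a nonzero $z\in V$ orthogonal to all of its members.
By \eqref{eq-any}, with probability at least $\pi$, some $U_j$ with $j<N$ lies
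outside $\mathcal S$.
\end{proof}

\subsection{Convergence for an Infinite Set}\label{sub-infinite}
Determinants enter our argument only here, because they occur in hypothesis (U).

\begin{proposition}\label{prop-infinite}
An oblivious, $N,\pi$-exploratory RBAS satisfying (U) has a margin.
\end{proposition}
\begin{proof}
Let $S$ be the least $k$ with $U_0+\dots+U_{k-1}=V$. If the span at iteration
$mN$ is not $V$, apply \eqref{eq-any} to a nonzero $z\in V$ orthogonal to it.
The span then grows during the next $N$ iterations with conditional probability
at least $\pi$. By \eqref{eq-wait} with $j=r$, we have $\E[S]\le rN/\pi$ for
every start. Hence (U) applies to $\mathcal A_k=\{S\le k\}$ and supplies a
$g>0$. Fix $K$ such that $\Prb[S>K]\le g/2$ for every start.

Now fix $\zeta_{-1}$, and use the same random sequence $(\Prj_j)$ for all
initial errors. Then $y_j=\Phi_jy_0$, where
$\Phi_j=(I-\Prj_{j-1})\cdots(I-\Prj_0)$. Proper subspaces of $V$ have Lebesgue
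measure zero. So, by Fubini's theorem, we can choose $y_0\ne0$ such that,
almost surely, $\chi_j=0$ only if $\Prj_j\Phi_j$ vanishes on $V$.

For this $y_0$, the $U_j$ with $j<S$ and $\chi_j=1$ span $V$. Indeed, let
$z\in V$ be orthogonal to all of them. If $j<S$ and $\Phi_jz=z$, then
$\Prj_jz=0$ for either value of $\chi_j$, and so $\Phi_{j+1}z=z$. By induction,
$\Prj_jz=0$ for all $j<S$, which forces $z=0$.

Let $v\in V$ be any unit vector, and let $X=\max_{j<K}\norm{\Prj_jv}\le1$.
Suppose that $S\le\min\{k,K\}$. For any choice of bases, some admissible $G$ in
the definition of $D_k$ has $r$ columns, all from $Q_0\cup\dots\cup Q_{S-1}$.
The $r$ eigenvalues of $GG\T$ on $V$ have product $\det(G\T G)$ and sum $r$,
and the smallest is at most $\norm{G\T v}^2\le rX^2$. Thus $D_k\le r^rX$. Since
$D_k\le1$ always,
\[
g\le\sup_k\E[D_k\one_{\{S\le k\}}]\le r^r\,\E[X]+\Prb[S>K]\le r^r\,\E[X]+g/2 .
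\]
The law of $X$ does not depend on the $y_0$ that we chose. As $v$ and
$\zeta_{-1}$ were arbitrary, \eqref{eq-mean} holds with $2c=g/(2r^r)$.
\end{proof}

This completes the proof of Theorem~\ref{thm-oblivious}.

\section{Examples}\label{sec-examples}
The twenty-six solvers of \cite{PJM} are Markovian. Each obtains a margin from
one of the three arguments in Appendix~\ref{app}, as listed in
Table~\ref{table}. Their exponential convergence therefore survives the
counterexample, subject to the spanning condition in Remark~\ref{rem-sketch}.
In the table, the index $i$ runs over the $m$ available selection matrices
$E_i$. We write $C_i=A\T E_i$ for row-action solvers and $C_i=AE_i$ for
column-action solvers, and we discard any $C_i$ that is zero.

\begin{table}[htb]
\centering\small
\caption{Margins for the solvers of \cite{PJM}, under the names used there.
Counts include vector and block versions. CD stands for coordinate descent.}
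\label{table}
\medskip
\begin{tabular}{@{}p{2.75in}ccl@{}}\toprule
\textbf{Methods}&\textbf{Count}&\textbf{Details}&\textbf{Score matrix $B_i$}\\\midrule
Cyclic and random permutation&4&\ref{app-sweep}&\\
Gaussian, Strohmer--Vershynin, Zouzias--Freris, streaming&8&\ref{app-iid}&\\
Agmon, max residual CD&4&\ref{app-greedy}&$C_i\T$\\
Motzkin, max distance CD&4&\ref{app-greedy}&a positive multiple of $C_i^\dagger$\\
Greedy randomized Kaczmarz&2&\ref{app-greedy}&$C_i\T/\norm{C_i}_F$\\
Steinerberger&2&\ref{app-greedy}&$C_i\T$\\
Sampling Kaczmarz--Motzkin&1&\ref{app-greedy}&$C_i\T$\\
Adaptive sketch-and-project&1&\ref{app-greedy}&$C_iC_i^\dagger$\\\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec-conclusion}
An adaptive solver that is guaranteed to move need not converge to a solution,
so the main theorem of \cite{PJM} does not hold in its stated generality. Two
statements take its place.
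\begin{enumerate}
\item A Markovian solver converges exponentially, uniformly in its start,
exactly when it has a margin. The original conclusions then follow from one
telescoping inequality and one waiting-time bound.
\item For oblivious solvers, the original hypotheses imply a margin, and the
original theorem is true.
\end{enumerate}
The designer of a new solver should therefore check that it regularly selects a
subspace containing a fixed fraction of the error.

\appendix
\section{Worked Examples}\label{app}

\subsection{Cyclic and Random Permutation Selection}\label{app-sweep}
These solvers are oblivious, and their $m$ subspaces span $V$. From any state,
a complete sweep occurs within $2m-1$ iterations, or within $m$ iterations for
a fixed cyclic order. They are therefore exploratory with this $N$ and with
$\pi=1$, and Proposition~\ref{prop-finite} gives a margin. (The values $N=1$
and $\pi=1/m$ given in \cite{PJM} for random permutations are not valid for
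every $\zeta_{-1}$, because $\zeta_{-1}$ determines the next block.)

\subsection{Independent Selection}\label{app-iid}
Suppose that the $U_k$ are independent and identically distributed, and that no
nonzero $v\in V$ is almost surely orthogonal to $U_0$. Then
$v\mapsto\E\norm{\Prj_0v}$ is a norm on $V$, so \eqref{eq-mean} holds with
$K=1$.

The condition holds for Gaussian $W_k$, and for any sampling that gives each
nonzero block positive probability. For the streaming solvers, $\mathcal H$ is
the set of points that satisfy the random equations almost surely. Take $V$ to
be the orthogonal complement of $\mathcal H-\mathcal H$, and let $r=\dim V$.
Then \eqref{eq-common} holds, and so does the condition, by the definition of
$\mathcal H$.

\subsection{Greedy Selection}\label{app-greedy}
\begin{lemma}\label{lem-greedy}
Let $B_1,\dots,B_m$ be matrices whose row spaces span $V$, and let
$\kappa,\pi\in(0,1]$. Suppose that from every start with $y_0\ne0$, with
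probability at least $\pi$, the solver selects $U_0=\row(B_i)$ for an $i$ with
$\norm{B_iy_0}\ge\kappa\max_\ell\norm{B_\ell y_0}$. Then it is
$(1,\pi,\delta)$-exploratory for some $\delta>0$.
\end{lemma}
\begin{proof}
The map $v\mapsto\max_\ell\norm{B_\ell v}$ is a norm on $V$, so it exceeds some
$c>0$ on the unit sphere. On the stated event, $B_i=B_i\Prj_0$, and so
$\kappa c\norm{y_0}<\norm{B_iy_0}\le\norm{B_i}\,\norm{\Prj_0y_0}$. Take
$\delta=\kappa c/\max_\ell\norm{B_\ell}$.
\end{proof}

Each $B_i$ in Table~\ref{table} has row space $\col(C_i)$, and these spaces
span $V$ whenever the $E_i$ partition the columns of the identity. The
constants are as follows.
\begin{itemize}
\item The Agmon, Motzkin, max residual, max distance and maximum adaptive
sketch-and-project rules maximize $\norm{B_iy_0}$, so $\kappa=\pi=1$.
\item Greedy randomized Kaczmarz only admits indices whose squared score is at
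least half of the largest, so $\kappa=2^{-1/2}$ and $\pi=1$.
\item Steinerberger's rule selects a block of largest $\ell^p$ residual with
probability at least $1/m$. So $\pi=1/m$, and $\kappa$ comes from comparing the
$\ell^p$ and Euclidean norms.
\item The sampling Kaczmarz--Motzkin sample contains a row of largest residual
with probability at least $1/n$, so $\kappa=1$ and $\pi=1/n$.
\end{itemize}

\begin{remark}\label{rem-sketch}
For adaptive sketch-and-project, the $E_i$ are fixed sketching matrices, and we
must assume that the spaces $\col(C_i)$ span $V$. Otherwise, an initial error
orthogonal to all of them never changes. The Johnson--Lindenstrauss estimate in
\cite{PJM} does not remove this condition, since it concerns one fixed vector
at a time.
\end{remark}

\end{document}
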